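\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\begin{document}
\title[Beyond Sally's conjecture]{Depth and Hilbert Functions of Tangent Cones Beyond Sally's Conjecture}
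\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a \CM\ local ring of dimension $d$, multiplicity $e$ and embedding codimension $h$, and let $G$ be its associated graded ring. Sally's conjecture, proved by Rossi--Valla and by Wang, says that $\depth G\ge d-1$ if $e=h+2$. We settle the depth problem in the next case, $e=h+3$. We show that every depth between $0$ and $d$ occurs, even for domains. If $R$ contains a field we attach to it a reflexive sheaf of rank two on $\PP^d$ which controls both $\depth G$ and the Hilbert function. It follows that $\depth G\ge d-1$ if and only if $G$ has no embedded prime of codimension at least two, and that the Hilbert function never decreases. In dimension two we find the shape of the Hilbert series, and we show that the lengths $\ell(\widetilde{\m^n}/\m^n)$ form a symmetric sequence. For $e=h+4$, in characteristic zero, every finitely generated torsion-free graded module over a polynomial ring is a Sally module, up to a shift and a free summand. This gives a negative answer to a question of Rossi and Swanson on the Ratliff-Rush filtration.
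\end{abstract}
\maketitle

\section*{Introduction}
\noindent Let $(R,\m)$ be a \CM\ local ring of dimension $d\ge 1$ with infinite residue field. Let $e$ be its multiplicity, $h=\ell(\m/\m^2)-d$ its embedding codimension and $G=\bigoplus_{n\ge0}\m^n/\m^{n+1}$ its tangent cone. Write the Hilbert series of $G$ as $h_\m(t)/(1-t)^d$. One always has $e\ge h+1$. Sally proved that $G$ is \CM\ if $e=h+1$, and conjectured that $\depth G\ge d-1$ if $e=h+2$, see \cite{S1,S3}. The proof of this conjecture, by Rossi and Valla \cite{RV1} and by Wang \cite{W}, is the best known application of the Ratliff-Rush filtration
$$\widetilde{I^n}=\bigcup_{j\ge1}(I^{n+j}:I^j).$$
Such applications to Hilbert functions motivate the study of this filtration by Puthenpurakal and Zulfeqarr \cite{PZ}, which is our starting point.

This paper deals with the next case, $e=h+3$. Here $G$ is \CM\ if $R$ is Gorenstein \cite{S2}, and $\depth G\ge d-1$ if the type of $R$ is less than $h$ \cite{RV2}. Wang found an example with $d=2$ and $\depth G=0$, see \cite[Example 3.2]{RV3}. Ozeki and Rossi \cite{OR} extended it to every dimension, but in their rings $e-h=d+1$. As far as we know, no ring with $e=h+3$ and $\depth G<d-2$ has appeared. In the introduction of \cite{RV3}, Rossi and Valla describe the case $e=h+3$ as largely open, and ask which Hilbert functions occur when the type is at least $h$.

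We show that no lower bound for the depth survives. For $1\le n\le d-1$ we construct (see Corollary \ref{anydepth}) a \CM\ local domain of dimension $d$ and type $h$, with $e=h+3$, such that
$$\depth G=d-n-1\quad\text{and}\quad h_\m(t)=1+(2n+1)t+t^{n+2}+t^{2n+1}(2-t)^n.$$

Nevertheless these rings have a structure theory. Assume that $R$ contains a field and $e=h+3$. In Theorem \ref{structure} we attach to $R$ a graded reflexive module $K$ of rank two over a polynomial ring in $d+1$ variables. Together with $h$ it determines the Hilbert function, and it is free if and only if $\depth G\ge d-1$. For $e=h+2$ the same construction gives a reflexive module of rank one. Such a module is free, so we get a short proof of Sally's conjecture for rings containing a field. In rank two we obtain (see Theorem \ref{criterion})
$$\depth G\ge d-1\iff \dim G/\fP\ge d-1\ \text{ for every associated prime }\fP\text{ of }G.$$
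In particular $\depth G\ge d-1$ whenever $G$ is reduced. These results hold for all $\m$-primary ideals $I$ with $\ell(I^2/QI)=2$, where $Q$ is a minimal reduction.

Next we turn to the question of Rossi and Valla. In Theorem \ref{hilb} we prove that the Hilbert function is non-decreasing and that
\begin{equation*}
h_\m(t)=1+ht+t^\alpha+t^\gamma\kappa_Z(t),\tag{*}
\end{equation*}
where $Z\subseteq\PP^d$ is empty or an unmixed subscheme of codimension two, and $\kappa_Z(t)/(1-t)^{d+1}$ is the Hilbert series of its ideal. Conversely every finite union $Z$ of linear subspaces of codimension two occurs in (*), by Theorem \ref{arrangement}. If $d=2$ then
$$h_\m(t)=1+ht+t^\alpha+t^\beta+(1-t)t^\beta c(t),\qquad 2\le\alpha\le\beta,$$
and the polynomials $c(t)$ which occur are exactly those with non-negative integer coefficients (see \ref{dimtwo} and \ref{allc}). We do not determine all the triples $(h,\alpha,\beta)$ which go with a given $c$, nor all the schemes $Z$ which occur when $d\ge3$.

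Finally we show that this structure theory stops at $e=h+3$. For $e=h+4$ the Sally module is essentially arbitrary (Theorem \ref{universal}), and the depth criterion fails. As a by-product we find that the reduction number of the Ratliff-Rush filtration can exceed that of the ideal, in every dimension $d\ge3$.

The paper is arranged as follows. Section one collects the facts we need on Sally modules. In section two we construct $K$, and in section three we apply it. Section four contains the rings attached to subspace arrangements. The last section treats the case $e=h+4$.

\section{Preliminaries}
\noindent In this section we fix notation and compare the Sally module with the associated graded ring. Length is denoted by $\ell(-)$.

\begin{s}\label{setup}
Throughout, $(R,\m)$ is a \CM\ local ring of dimension $d\ge1$ which contains a field and has infinite residue field $k$. Let $I$ be an $\m$-primary ideal and $Q=(x_1,\dots,x_d)$ a minimal reduction of $I$. Set
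$$G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad \sum_{n\ge0}\ell(G_n)t^n=\frac{h_I(t)}{(1-t)^d},\qquad \nu=\ell(I^2/QI).$$
Put $e=h_I(1)=\ell(R/Q)$ and $e_1=h_I'(1)$. If $I=\m$ then $\nu=e-h-1$, since $\ell(R/Q\m)=e+d$.

After completing we may assume $k\subseteq R$. Set $B=k[X_1,\dots,X_d]$ and $P=B[Y]$, with the standard grading. A graded module over the Rees algebra $R[Qu]$ is a graded $B$-module via $X_i\mapsto x_iu$. For a finitely generated graded module $E$ over $B$ or $P$ we write
$$\kappa_E(t)=(1-t)^{d+1}\sum_n(\dim_kE_n)\,t^n.$$
For a subscheme $Z\subseteq\PP^d$ with saturated ideal $\fa\subseteq P$ we write $\kappa_Z=\kappa_\fa$.
\end{s}

\begin{s}
Consider the graded $R[Qu]$-modules
$$S=\bigoplus_{n\ge1}I^{n+1}/Q^nI,\qquad L=\bigoplus_{n\ge0}R/Q^nI,\qquad L^I=\bigoplus_{n\ge0}R/I^{n+1}.$$
The first is the Sally module of Vasconcelos \cite{V}, and the last was studied by Puthenpurakal \cite{P}. Both $S$ and $G$ are finitely generated over $B$. There are exact sequences
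\begin{equation}\label{seqs}
0\to S\to L\to L^I\to0\qquad\text{and}\qquad 0\to G\to L^I\to L^I(-1)\to0.
\end{equation}
\end{s}

The following lemma is essentially known, see \cite{V,VP,P}. We prove it in the form we need.

\begin{lemma}\label{basic} With the notation above the following hold.
\begin{itemize}
\item[(a)] $L$ is a graded free $B$-module. In particular $S$ is torsion-free over $B$.
\item[(b)] $h_I(t)=\ell(R/I)+(e-\ell(R/I))t-\kappa_S(t)$.
\item[(c)] Let $\q$ be a prime of $B$ and $p\ge1$. Then $\pd_{B_\q}G_\q\le p$ if and only if $\pd_{B_\q}S_\q\le p-1$.
\item[(d)] If $d\ge2$ then $H^1_{B_+}(S)\cong\bigoplus_{n\ge0}\widetilde{I^{n+1}}/I^{n+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf (a)} For $j\ge0$ set $L^{(j)}=\bigoplus_nQ^{n-j}/Q^nI$, where $Q^i=R$ for $i\le0$. These submodules increase and exhaust $L$. As $x_1,\dots,x_d$ is a regular sequence,
$$L^{(0)}\cong(R/I)\otimes_kB\quad\text{and}\quad L^{(j)}/L^{(j-1)}\cong(R/Q)\otimes_kB(-j)\quad\text{for }j\ge1.$$
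These modules are free, so $L$ is free.

{\bf (b)} By the same filtration, $L$ has Hilbert series $\big((1-t)\ell(R/I)+et\big)/(1-t)^{d+1}$. The series of $L^I$ is $h_I(t)/(1-t)^{d+1}$. Now use \eqref{seqs}.

{\bf (c)} Write $T_i(-)=\Tor_i^B(-,B_\q/\q B_\q)$. The module $L^I$ has an exhaustive increasing filtration with factors $G(-j)$, $j\ge0$. So if $T_i(G)=0$ for all $i>p$, then $T_i(L^I)=0$ for all $i>p$. The converse follows from the second sequence in \eqref{seqs}. The first sequence and (a) give $T_i(L^I)\cong T_{i-1}(S)$ for $i\ge2$.

{\bf (d)} By (a) we have $H^1_{B_+}(S)\cong H^0_{B_+}(L^I)$. The class of $a\in R$ in $R/I^{n+1}$ lies in the latter module if and only if $Q^ja\subseteq I^{n+1+j}$ for some $j$. Since $Q$ is a reduction of $I$, this means $a\in\widetilde{I^{n+1}}$.
\end{proof}

\begin{s}\label{facts}
We will use two further facts.
\begin{itemize}
\item[(a)] Let $C$ be a module-finite $B$-algebra, $E$ a finitely generated $C$-module and $\q$ a prime of $B$. Then $\depth_{B_\q}E_\q$ is the minimum of $\depth E_\fP$ over the primes $\fP$ of $C$ lying over $\q$. For these primes $\dim C/\fP=d-\htt\q$.
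\item[(b)] (The syzygy theorem of Evans and Griffith \cite{EG}.) Let $E$ be a finitely generated module of rank $\nu$ over a regular local ring containing a field. If $\depth E_\p\ge\min\{\nu+1,\htt\p\}$ for all primes $\p$, then $E$ is free.
\end{itemize}
\end{s}

\section{Relation with Reflexive Modules}
\noindent In this section we assume that $I^2=QI+yI$ for a single element $y\in I$. Such an element is also basic to the known proofs of Sally's conjecture. Multiplication by $y$ does not in general define an endomorphism of $S$. Our main observation is that it can be corrected so that it does. First we check that $y$ exists when $\nu\le2$.

\begin{lemma}\label{oneelement}
If $\nu\le2$ then $I^2=QI+yI$ for some $y\in I$.
\end{lemma}
\begin{proof}
Set $V=I/\m I$ and $U=I^2/(QI+\m I^2)$. For $v\in V$ let $\mu_v\colon V\to U$ be multiplication by $v$. The images of these maps span $U$. By Nakayama's lemma it suffices to find a surjective one. This is clear if $\dim_k U\le1$.

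Suppose $\dim_k U=2$ and every $\mu_v$ has rank at most one. If $\mu_v$ and $\mu_w$ are non-zero with different images, then they have the same kernel, for otherwise $\mu_{v+w}$ has rank two. Such a pair exists, and the image of any other non-zero map differs from one of these two images. So all the non-zero $\mu_v$ have the same kernel $V_0$, of codimension one. Thus $V_0\cdot V=0$, and $U$ is spanned by the square of one element. This is a contradiction.
\end{proof}

\begin{theorem}\label{structure}
$($with hypotheses as in \ref{setup}$)$ Assume that $\nu\ge1$ and $I^2=QI+yI$ for some $y\in I$. Then the action of $B$ on $S$ extends to a graded action of $P=B[Y]$, and there is an exact sequence of graded $P$-modules
$$0\to K\to P(-1)^\nu\to S\to0.$$
Furthermore
\begin{itemize}
\item[(a)] $K$ is reflexive of rank $\nu$, and $K_n=0$ for $n\le1$.
\item[(b)] $h_I(t)=\ell(R/I)+(e-\ell(R/I)-\nu)t+\kappa_K(t)$.
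\item[(c)] $\depth K=\min\{\depth G+2,\,d+1\}$. In particular $K$ is free if and only if $\depth G\ge d-1$.
\item[(d)] If $d\ge2$ then $H^2_{P_+}(K)\cong\bigoplus_{n\ge0}\widetilde{I^{n+1}}/I^{n+1}$.
\end{itemize}
\end{theorem}
\begin{proof}
For $n\ge0$ we have $(L/BS_1)_{n+1}=R/Q^nI^2$. Since $yQ^nI\subseteq Q^nI^2$, multiplication by $y$ defines a $B$-linear map $L\to L/BS_1$ of degree one. By Lemma \ref{basic}(a) it lifts to a $B$-linear map $\phi\colon L\to L$ of degree one.

As $yI^{n+1}\subseteq I^{n+2}$ and $BS_1\subseteq S$, we get $\phi(S)\subseteq S$. Let $Y$ act on $S$ as $\phi$. From $I^{n+2}=QI^{n+1}+yI^{n+1}$ we obtain
$$S_{n+1}=B_1S_n+\phi(S_n)+B_nS_1\quad\text{for all }n\ge1.$$
So $S_1=I^2/QI$ generates $S$ over $P$. A $k$-basis of $S_1$ gives the exact sequence, with $K_n=0$ for $n\le1$.

{\bf (a)} The module $S$ is finitely generated and torsion-free over $B$. So each of its associated primes in $P$ has dimension $d$, that is, height one. Hence $K$ has rank $\nu$, and $\depth K_\p\ge2$ whenever $\htt\p\ge2$. As $K$ is torsion-free, it is reflexive.

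{\bf (b)} This follows from Lemma \ref{basic}(b), since $\kappa_S(t)=\nu t-\kappa_K(t)$.

{\bf (c)} By Lemma \ref{basic}(c) and the Auslander-Buchsbaum formula, $\depth S=\min\{\depth G+1,d\}$. Also $\depth K=\depth S+1$, because $\depth S<d+1$.

{\bf (d)} As $\dim P\ge3$ we have $H^2_{P_+}(K)\cong H^1_{P_+}(S)\cong H^1_{B_+}(S)$. Now use Lemma \ref{basic}(d).
\end{proof}

\begin{remark}
If $\nu=1$ then $K$ is free, since $P$ is factorial. Thus $\depth G\ge d-1$. For rings containing a field this recovers Sally's conjecture \cite{RV1,W} and its extension to $\m$-primary ideals \cite{R}.
\end{remark}

\section{Application to Depth and Hilbert Functions}
\noindent In this section we translate properties of $K$ into properties of $G$. We begin with the depth. For a prime $\fP$ of $G$ set $\operatorname{codim}\fP=d-\dim G/\fP$.

\begin{theorem}\label{criterion}
$($with hypotheses as in \ref{structure}$)$ The following are equivalent.
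\begin{itemize}
\item[(a)] $\depth G\ge d-1$.
\item[(b)] $\depth G_\fP\ge\min\{\nu,\operatorname{codim}\fP\}-1$ for every prime $\fP$ of $G$.
\end{itemize}
In particular, for any $I$ with $\ell(I^2/QI)=2$, we have $\depth G\ge d-1$ if and only if $G$ has no associated prime of codimension at least two.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b): We have $\pd_BG\le1$. So $\depth G_\fP\ge\operatorname{codim}\fP-1$, by \ref{facts}(a).

(b) $\Rightarrow$ (a): Suppose $\depth G<d-1$. Then $K$ is not free. By the syzygy theorem there is a prime $\p\subseteq P_+$ with
$$\depth K_\p<\min\{\nu+1,\htt\p\}.$$
So $K_\p$ is not free, $S_\p\ne0$ and $\depth S_\p=\depth K_\p-1$. Set $\q=\p\cap B$. Applying \ref{facts}(a) to $P/\operatorname{ann}S$ we get $\htt\q=\htt\p-1$ and
$$\depth_{B_\q}S_\q\le\depth S_\p<\min\{\nu,\htt\q\}.$$
Thus $S_\q$ is not free, and Lemma \ref{basic}(c) gives
$$\depth_{B_\q}G_\q=\depth_{B_\q}S_\q-1<\min\{\nu,\htt\q\}-1.$$
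By \ref{facts}(a), condition (b) fails at some prime lying over $\q$.

If $\nu=2$ then $y$ exists by Lemma \ref{oneelement}, and (b) says exactly that $\depth G_\fP\ge1$ whenever $\operatorname{codim}\fP\ge2$.
\end{proof}

\begin{theorem}\label{hilb}
$($with hypotheses as in \ref{setup}$)$ Let $I=\m$ and $e=h+3$.
\begin{itemize}
\item[(a)] The Hilbert function $n\mapsto\ell(\m^n/\m^{n+1})$ is non-decreasing.
\item[(b)] There are integers $\alpha\ge2$ and $\gamma$, and a subscheme $Z\subseteq\PP^d$ which is empty or unmixed of codimension two, such that $h_\m(t)=1+ht+t^\alpha+t^\gamma\kappa_Z(t)$.
\item[(c)] If $G$ has no associated prime of codimension at least two, then $h_\m(t)=1+ht+t^\alpha+t^\beta$ with $2\le\alpha\le\beta$.
\end{itemize}
\end{theorem}
\begin{proof}
By \ref{oneelement} and \ref{structure} we have $h_\m(t)=1+ht+\kappa_K(t)$, with $K$ reflexive of rank two.

{\bf (a)} Choose linear forms $l_1,l_2$ which form a $K$-regular sequence. Then $\kappa_K(t)/(1-t)^{d-1}$ is the Hilbert series of $K/(l_1,l_2)K$. So $h_\m(t)/(1-t)^{d-1}$ has non-negative coefficients. These are the first differences of the Hilbert function.

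{\bf (b)} Let $\xi\in K$ be a non-zero homogeneous element of least degree $\alpha$. The inverse image in $K$ of the torsion of $K/P\xi$ is reflexive of rank one, hence free. By the choice of $\alpha$ it equals $P\xi$. Therefore $K/P\xi\cong\fa(-\gamma)$, where $\fa=P$ or $\fa$ is a homogeneous ideal of height at least two. If $\htt\p\ge3$ then $\depth\fa_\p\ge\min\{\depth K_\p,\htt\p-1\}\ge2$, so $\p$ is not associated to $P/\fa$. Let $Z$ be defined by $\fa$.

{\bf (c)} By Theorem \ref{criterion} and Theorem \ref{structure}(c), $K$ is free.
\end{proof}

In dimension two $K$ defines a vector bundle on $\PP^2$. The number
$$g=e_1-e+\ell(R/I),$$
which is studied in the last section of \cite{PZ}, gives its first Chern class. We set $\widetilde{I^n}=I^n=R$ for $n\le0$.

\begin{theorem}\label{dimtwo}
$($with hypotheses as in \ref{setup}$)$ Let $d=2$ and $\ell(I^2/QI)=2$.
\begin{itemize}
\item[(a)] There are integers $2\le\alpha\le\beta$ and a polynomial $c(t)$ with non-negative integer coefficients such that
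$$h_I(t)=\ell(R/I)+(e-\ell(R/I)-2)t+t^\alpha+t^\beta+(1-t)t^\beta c(t).$$
Here $c=0$ if and only if $\depth G>0$.
\item[(b)] $\ell(\widetilde{I^n}/I^n)=\ell(\widetilde{I^{g+1-n}}/I^{g+1-n})$ for all $n\in\mathbb Z$.
\item[(c)] If $I=\m$ and $c\ne0$ then $\deg c+c(1)\le\alpha-2$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf (a)} As $K$ is reflexive and $\dim P=3$, its minimal resolution has the form
$$0\to\bigoplus_{i=1}^lP(-b_i)\xrightarrow{\ \psi\ }\bigoplus_{j=1}^{l+2}P(-a_j)\to K\to0,$$
with $2\le a_1\le a_2\le\cdots$ and $b_1\le b_2\le\cdots$. Also $K$ is free at all primes of height at most two, so no such prime contains the maximal minors of $\psi$.

We claim that $b_i>a_{i+2}$ for all $i$; compare \cite{BS}. Otherwise the first $i$ columns of $\psi$ vanish outside the first $i+1$ rows. Then the maximal minors of $\psi$ lie in the ideal of maximal minors of an $(i+1)\times i$ matrix with entries in $P_+$. This ideal has height at most two, a contradiction. Now take $\alpha=a_1$, $\beta=a_2$, and define $c$ by
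$$(1-t)t^\beta c(t)=\sum_{i=1}^l(t^{a_{i+2}}-t^{b_i}).$$
The formula follows from Theorem \ref{structure}(b). Moreover $c=0$ if and only if $K$ is free, that is, $\depth G\ge1$.

{\bf (b)} Let $\mathcal K$ be the rank two bundle defined by $K$. By Theorem \ref{structure}(b) we have $\sum a_j-\sum b_i=\kappa_K'(1)=g+2$. Hence $\mathcal K^\vee\cong\mathcal K(g+2)$. By Serre duality $H^1(\mathcal K(n-1))$ is dual to $H^1(\mathcal K(g-n))$. Since $H^1(\mathcal K(n))=H^2_{P_+}(K)_n$, the result follows from Theorem \ref{structure}(d).

{\bf (c)} As $\widetilde{\m}=\m$, part (b) gives $H^2_{P_+}(K)_n=0$ for $n\ge g-1$. This module is dual to $\Ext^1_P(K,P(-3))$, so it is non-zero in degree $b_l-3$. Thus $b_l\le g+1$. Finally $b_l=\beta+\deg c+1$ and $g+2=\alpha+\beta-c(1)$.
\end{proof}

\section{Rings Associated with Subspace Arrangements}
\noindent In this section we construct rings with $e=h+3$. Let $k$ be any infinite field. We start from graded $B$-algebras whose Sally module is easy to read off, and then deform them to domains.

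\begin{lemma}\label{graded}
Let $A$ be a commutative graded $B$-algebra. Assume that $A$ has a finite $B$-basis consisting of $1$, two elements $y,z$ of degree one, and elements of degree two. Set $A'=B[y,z]\subseteq A$, $\n=A_+$, $R=A_\n$, $I=\m=\n R$ and $Q=B_+R$.
\begin{itemize}
\item[(a)] $\n^n=A'_n\oplus A_{>n}$ for all $n\ge0$. For $n\ge1$, we have $\n^{n+1}=B_+\n^n$ if and only if $A'_{n+1}=B_1A'_n$.
\item[(b)] $R$ is \CM\ of dimension $d$, $Q$ is a minimal reduction of $\m$, and $e=\rank_BA$.
\item[(c)] As graded $B$-modules,
$$S\cong\big(A'/(B+By+Bz)\big)(1)\quad\text{and}\quad G\cong A'\oplus(A/A')(1).$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $n\ge1$. The ideal $\n^n$ lies in $A_{\ge n}$, and its component of degree $n$ is $(A_1)^n=A'_n$. For $j\ge2$ we have $A_j=B_{j-2}A_2\subseteq\n^{j-1}$. Hence $\n^n=A'_n\oplus A_{>n}$. In the same way
$$B_+\n^n=B_1A'_n\oplus A_{>n+1}\quad\text{and}\quad B_+^n\n=B_nA_1\oplus A_{>n+1}.$$
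These formulas give (a) and (c). Since $A'$ is finitely generated over $B$, part (a) shows that $Q$ is a reduction of $\m$. The rest of (b) holds because $A$ is free over $B$.
\end{proof}

\begin{theorem}\label{arrangement}
Let $d\ge2$. Let $Z\subseteq\PP^d_k$ be a union of $n\ge1$ distinct linear subspaces of codimension two, with radical ideal $\fa\subseteq P$. Then there is a $d$-dimensional \CM\ local domain, essentially of finite type over $k$, such that
\begin{itemize}
\item[(a)] $e=2n+4$, $h=2n+1$, and the type is $h$,
\item[(b)] $h_\m(t)=1+ht+t^{n+2}+t^{n+1}\kappa_Z(t)$,
\item[(c)] $\depth G=\depth(P/\fa)-1$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose coordinates so that the point $X_1=\dots=X_d=0$ is not on $Z$. Then $\fa=\bigcap_{i=1}^n\p_i$ with $\p_i=(Y-\lambda_i,q_i)$, where $\lambda_i,q_i\in B_1$ and $q_i\ne0$. After adding to each $\lambda_j$ a general scalar multiple of $q_j$, we have $\lambda_j\ne0$ and $Y-\lambda_j\notin\p_i$ for $i\ne j$. The last condition says that $q_i$ does not divide $\lambda_i-\lambda_j$. In particular the $\lambda_i$ are distinct. Choose $p_i\in B_1\setminus kq_i$, and set $F=\prod_i(Y-\lambda_i)$. Writing $F'=\partial F/\partial Y$, we have
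\begin{equation}\label{coprime}
q_i\ \text{ does not divide }\ p_iF'(\lambda_i).
\end{equation}

{\bf Step 1: a graded ring.} Set
$$\Gamma=B[Y,W]/(W^2,\,Y^2-X_1W)\quad\text{and}\quad T=\prod_{i=1}^nB[\varepsilon]/(\varepsilon^2),$$
with $\deg W=1$ and $\deg\varepsilon=0$. The ring $\Gamma$ has $B$-basis $1,Y,W,YW$. In $T$ consider
$$\eta=(\lambda_i+p_i\varepsilon)_i,\qquad\zeta=(q_i\varepsilon)_i,\qquad D=B[\eta,\zeta].$$
In $\Gamma\times T$ put $y=(Y,\eta)$, $z=(W,\zeta)$ and $\omega=y^2-X_1z$. Identify $T$ with the ideal $0\times T$. Then $z^2=0$ and $\omega\in T$. Also $\omega$ is a non-zerodivisor of $T$, because $\lambda_i\ne0$. Define the subring
$$A=B[y,z]+\omega T\subseteq\Gamma\times T.$$
The projection $A'=B[y,z]\to\Gamma$ is onto, with kernel $\omega A'=\omega D$. Therefore
$$A=B\oplus By\oplus Bz\oplus Byz\oplus\omega T\quad\text{and}\quad A'=B\oplus By\oplus Bz\oplus Byz\oplus\omega D.$$
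As $\omega T\cong B(-2)^{2n}$, Lemma \ref{graded} applies. For $R=A_\n$ it gives
\begin{equation}\label{sally}
e=2n+4\quad\text{and}\quad S\cong B(-1)\oplus D(-1).
\end{equation}
So $\nu=\dim_kS_1=2$ and $h=2n+1$. In $A/B_+A$ the elements $y^2=\omega$ and $yz$ are linearly independent. So the socle of this ring is its component of degree two, which has dimension $2n+1$. This proves (a) for $R$.

{\bf Step 2: the module $D$.} Let $Y$ act on $D$ as $\eta$. Then $D=P\cdot1+P\zeta$. For $f\in P$ we have
$$f\cdot1=\big(f(\lambda_i)+f'(\lambda_i)p_i\varepsilon\big)_i\quad\text{and}\quad f\zeta=\big(f(\lambda_i)q_i\varepsilon\big)_i.$$
Thus the annihilator of $\zeta$ is $(F)$. We claim that $f\cdot1\in P\zeta$ if and only if $f\in F\fa$.

Suppose $f\cdot1\in P\zeta$. Then $f(\lambda_i)=0$ for all $i$, so $f=Ff_1$, and $q_i$ divides $f_1(\lambda_i)F'(\lambda_i)p_i$. By \eqref{coprime}, $q_i$ divides $f_1(\lambda_i)$. So $f_1\in\p_i$ for all $i$. Conversely let $f_1\in\fa$, and write $f_1(\lambda_i)=b_iq_i$ with $b_i\in B$. Then
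$$Ff_1\cdot1=\Big(\sum_ib_ip_i\frac{F}{Y-\lambda_i}\Big)\zeta.$$
This proves the claim. We obtain an exact sequence
\begin{equation}\label{residual}
0\to(P/(F))(-1)\to D\to P/F\fa\to0.
\end{equation}
Hence $\kappa_D(t)=t-t^{n+1}+1-t^n\kappa_Z(t)$. By \eqref{sally},
$$\kappa_S(t)=t(1-t)+t\kappa_D(t)=2t-t^{n+2}-t^{n+1}\kappa_Z(t).$$
Now (b) follows for $R$ from Lemma \ref{basic}(b).

Set $p=\pd_BP/\fa=d-\depth P/\fa$, so that $p\ge1$. The module $P/(F)$ is free over $B$, and hence $P/F\fa\cong P/(F)\oplus(P/\fa)(-n)$ as $B$-modules. By \eqref{residual} we get $\pd_BD=p$, unless $p=1$ and $D$ is free. In that case $\depth G\ge d-1$, so $h_\m(t)$ has non-negative coefficients by Theorem \ref{structure}(b),(c). But for $p=1$ the ring $P/\fa$ is \CM\ of codimension two. So $1-\kappa_Z(t)$ is $(1-t)^2$ times a non-zero polynomial with non-negative coefficients, and by (b) the leading coefficient of $h_\m(t)$ is negative. This contradiction shows that $\pd_BS=p$ in all cases. Lemma \ref{basic}(c) gives $\pd_BG=p+1$, which is (c) for $R$.

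{\bf Step 3: deformation to a domain.} Let $\FF$ be the fraction field of $B$. The minimal polynomial of $y$ over $\FF$ is $\Phi=Y^4F^2$, a form of degree $e$. So $A\otimes_B\FF=\FF[Y]/(\Phi)$. Represent a $B$-basis of $A$ by polynomials $w_1=1,w_2,\dots,w_e\in\FF[Y]$ of degree less than $e$. For an indeterminate $\sigma$ we can write
$$w_iw_j\equiv\sum_lc_{ijl}(\sigma)w_l\pmod{\Phi-\sigma},\qquad c_{ijl}\in\FF[\sigma].$$
The elements $c_{ijl}(0)\in B$ are the structure constants of $A$. Let $\Delta\in B$ be a common denominator of the coefficients of all the $c_{ijl}$. Choose $r$ with $\n^{r+1}=B_+\n^r$. Choose $N>r$ such that the total degree of $s=\Delta X_1^N$ is greater than $e$ and prime to $e$. Then $c_{ijl}(s)-c_{ijl}(0)\in X_1^NB$. So
$$A^\sharp=\bigoplus_iBw_i\subseteq\FF[Y]/(\Phi-s)$$
is a subring. We identify it with $A$ as a $B$-module. The two multiplications agree modulo $B_+^NA$.

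We check that $\Phi-s$ is irreducible over $\FF$. Let $\rho$ be a root, and extend the valuation $v=-\deg$ of $\FF$ to $\FF(\rho)$. If $v(\rho)\ge-1$ then $v(\Phi(\rho))\ge-e>v(s)$, which is impossible. So $v(\rho)<-1$, and $e\,v(\rho)=v(\Phi(\rho))=-\deg s$. Thus the ramification index is at least $e$, and $[\FF(\rho):\FF]=e$. Hence $A^\sharp$ is a domain.

Since $A^\sharp/B_+^NA^\sharp=A/B_+^NA$ as rings, the set $\n$ is a maximal ideal $\n^\sharp$ of $A^\sharp$. For $j\le N$ both $\n^j$ and $(\n^\sharp)^j$ contain $B_+^NA$, so they are equal. In particular $(\n^\sharp)^{r+1}=B_+(\n^\sharp)^r$, and it follows that $(\n^\sharp)^j=\n^j$ for all $j$. So the tangent cones of $R$ and $R^\sharp=A^\sharp_{\n^\sharp}$ are isomorphic as graded $B$-modules. The ring $R^\sharp$ is \CM\ of dimension $d$, because $A^\sharp$ is free over $B$. It has the same type as $R$, because $R^\sharp/B_+R^\sharp\cong R/Q$. Thus $R^\sharp$ has all the required properties.
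\end{proof}

\begin{remark}
The ring $D$ defines a subscheme of a double hyperplane in $\PP^{d+1}$. For $d=2$, \eqref{residual} is the residual sequence used by Hartshorne and Schlesinger \cite{HS} to study curves in a double plane.
\end{remark}

\begin{corollary}\label{anydepth}
For $1\le n\le d-1$ there is a $d$-dimensional \CM\ local domain of type $h$ with $e=h+3$ such that
$$\depth G=d-n-1\quad\text{and}\quad h_\m(t)=1+(2n+1)t+t^{n+2}+t^{2n+1}(2-t)^n.$$
Every integer between $0$ and $d$ is the depth of the tangent cone of a $d$-dimensional \CM\ local domain with $e=h+3$.
\end{corollary}
\begin{proof}
Choose distinct $c_1,\dots,c_n\in k$. Set $u_i=Y-c_iX_d$ and $\fa=\bigcap_{i=1}^n(u_i,X_i)$. Let $C=k[X_{n+1},\dots,X_d,Y]$ and
$$J_i=(u_i,X_i)C[X_i]=u_iC\oplus X_iC[X_i].$$
The $u_i$ are pairwise coprime. Comparing coefficients of monomials in $X_1,\dots,X_n$, we get $\fa\cong J_1\otimes_C\dots\otimes_CJ_n$. Each $J_i$ is free over $C$, and has a resolution
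$$0\to C[X_i](-2)\to C[X_i](-1)^2\to J_i\to0.$$
So the tensor product over $C$ of these resolutions is a minimal free resolution of $\fa$, of length $n$. Thus $\depth P/\fa=d-n$ and $\kappa_\fa(t)=(2t-t^2)^n$. Now apply Theorem \ref{arrangement}.

For depths $d$ and $d-1$, adjoin $d-1$ power series variables to $k[[x^4,x^5]]$ and to $k[[x^5,x^6,x^{13}]]$ respectively. The tangent cone of the second ring has depth zero, since $x^5\cdot x^{13}\in\m^3$.
\end{proof}

\begin{corollary}\label{allc}
Every polynomial $c(t)$ with non-negative integer coefficients occurs in Theorem \ref{dimtwo}(a), for the maximal ideal of a two-dimensional \CM\ local domain with $e=h+3$.
\end{corollary}
\begin{proof}
For $c=0$ use Corollary \ref{anydepth}. Otherwise write $c(t)=\sum c_it^i$ and $a=c(1)$. The sequence
$$1,\ 2,\ \dots,\ a,\ a-c_0,\ a-c_0-c_1,\ \dots$$
is the Hilbert function of an Artinian graded quotient of $k[X_1,X_2]$. By \cite{GMR}, every such sequence is the first difference of the Hilbert function of a finite set $Z$ of $k$-points of $\PP^2$. Then $\kappa_Z(t)=t^a+(1-t)t^ac(t)$. Apply Theorem \ref{arrangement} to $Z$.
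\end{proof}

\begin{examples}
(a) Take a graph with $n\ge1$ edges whose vertices are the $d+1$ variables of $P$. Let $Z$ be the union of the coordinate subspaces defined by the edges. A monomial lies in $\fa$ if and only if its support is a vertex cover. So
$$\kappa_Z(t)=\sum_{V\text{ a vertex cover}}t^{|V|}(1-t)^{d+1-|V|}.$$
Thus the Hilbert function of a ring with $e=h+3$ can record the number of vertex covers of each size in any such graph.

(b) Let $R$ be the ring of Corollary \ref{anydepth} with $n=d-1$. The idealization of its canonical module is Gorenstein. It has multiplicity $2e$ and embedding codimension $2h$, because $R$ has type $h$. Its tangent cone has that of $R$ as a $B$-module summand. So in every dimension $d\ge2$ there is a Gorenstein local ring with $e=h+6$ and $\depth G=0$.
\end{examples}

\section{The case when $e=h+4$}
\noindent In this section $k$ has characteristic zero. When $\nu=3$ the element $y$ of Lemma \ref{oneelement} need not exist. We show that then, up to shifts and free summands, torsion-freeness is the only restriction on the $B$-module $S$. The idea of building prescribed forms into the multiplication table appears, for linear forms, in the examples of \cite{GNO} and \cite{OR}.

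\begin{theorem}\label{universal}
Let $E\subseteq B^p$ be generated by homogeneous elements $f_1,\dots,f_n$ of degrees $\delta_1\ge\dots\ge\delta_n>n\ge1$. Then there is a $d$-dimensional \CM\ local ring with $e=h+4$ such that, as graded $B$-modules,
$$S\cong E(-1)\oplus(\text{a free module})\quad\text{and}\quad G\cong(B^p/E)(-1)\oplus E(-2)\oplus C.$$
Here $\pd_BC\le1$, and $C_\q$ is free for all primes $\q\ne B_+$. Up to a shift, $E$ can be any non-zero finitely generated torsion-free graded $B$-module.
\end{theorem}
\begin{proof}
Work in $B[\tau_1,\dots,\tau_d,v,w]$, where the new variables have degree zero. Set $\theta=\sum_iX_i\tau_i$, $y=\theta v$ and $z=\theta w$. Let $U_j$ be the free $B$-module on the monomials of total degree $j$ in the $\tau_i$. For $\mu=v^aw^b$ put $|\mu|=a+b$. Then
$$B\oplus By\oplus Bz\oplus\bigoplus_{|\mu|\ge2}\theta^2U_{|\mu|-2}\,\mu$$
is a subring, with one component for each monomial $\mu$ in $v,w$.

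Set $\mu_i=v^{i+1}w^{\delta_i+1-i}$ for $1\le i\le n$. Then $|\mu_i|=\delta_i+2$, no $\mu_i$ divides another, and $v^2w^2$ divides each. Let $\bar A$ be the quotient of our subring by the components $\mu$ which divide no $\mu_i$. Let $J\subseteq\bar A$ be the sum of the components $\mu\ne1$, and let $M$ be the sum of the components $\mu_1,\dots,\mu_n$. Then $\bar A/J=B$ and $JM=0$.

The coefficient of $\tau^\gamma$ in $\theta^{\delta_i}$ is a non-zero scalar multiple of $X^\gamma$, for every exponent $\gamma$ of total degree $\delta_i$. So we can map the monomials $\tau^\gamma$ to $k^p$ in such a way that $\theta^{\delta_i}$ goes to $f_i$. This gives a graded $B$-linear map $\varphi\colon M\to B(-2)^p$ with $\varphi(\theta^{\delta_i+2}\mu_i)=f_i$ for all $i$.

Regard $B(-2)^p$ as an $\bar A$-module killed by $J$. The elements $(\xi,-\varphi(\xi))$ with $\xi\in M$ form an ideal of the idealization $\bar A\ltimes B(-2)^p$. Let $A$ be the quotient, and $A'=B[y,z]\subseteq A$. Let $\Sigma$ be the set of monomials $\mu$ with $|\mu|\ge2$ which properly divide some $\mu_i$. Then
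\begin{equation}\label{decomp}
\begin{aligned}
A&=B\oplus By\oplus Bz\oplus\bigoplus_{\mu\in\Sigma}\theta^2U_{|\mu|-2}\,\mu\ \oplus\ B(-2)^p,\\
A'&=B\oplus By\oplus Bz\oplus\bigoplus_{\mu\in\Sigma}B\theta^{|\mu|}\mu\ \oplus\ E(-2).
\end{aligned}
\end{equation}
Apply Lemma \ref{graded}. The space $S_1$ has basis $y^2,yz,z^2$, so $e=h+4$. The formulas for $S$ and $G$ follow, where $C$ is a direct sum of a free module and shifts of modules $U_j/B\theta^j$. The coordinates of $\theta^j$ include $X_1^j,\dots,X_d^j$. So $C$ has the stated properties.

Finally, a finitely generated torsion-free graded module embeds in a graded free module. Multiplying the coordinates by suitable large powers of $X_1$, we embed a shift of it in $B^p$ with generators of degrees as large as we please.
\end{proof}

The next corollary shows that Theorem \ref{criterion} has no analogue for $e=h+4$.

\begin{corollary}
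For $0\le j\le d-1$ there is a $d$-dimensional \CM\ local ring with $e=h+4$ such that $\depth G=j$ and $G_\fP$ is \CM\ for every prime $\fP\ne G_+$.
\end{corollary}
\begin{proof}
Let $\mathbb K$ be the Koszul complex on $X_1^\delta,\dots,X_d^\delta$, with $\delta>\binom d{j+1}$. Let $E$ be the image of $\mathbb K_{j+1}\to\mathbb K_j=B^p$. Then $B^p/E$ has depth $j$ and $E$ has depth $j+1$. Both are free at all primes other than $B_+$. Apply Theorem \ref{universal}.
\end{proof}

Let $r_Q(I)$ be the reduction number of $I$ with respect to $Q$, and set
$$\widetilde r_Q(I)=\min\{\,r:\ \widetilde{I^{n+1}}=Q\widetilde{I^n}\ \text{ for all }n\ge r\,\}.$$
Rossi and Swanson \cite[Question 4.6]{RS} asked whether $\widetilde r_Q(I)\le r_Q(I)$. A positive answer was announced in the preprint \cite{M}. The following example shows that the inequality fails in every dimension $d\ge3$.

\begin{example}
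Let $a\ge d\ge3$. In Theorem \ref{universal} take $p=1$ and
$$E=(X_i^{a+1}X_{i+1}^a:\ i\in\mathbb Z/d\mathbb Z).$$
By \eqref{decomp}, $A'$ is generated over $B$ in degrees at most $2a+3$. So $r_Q(\m)\le2a+3$, by Lemma \ref{graded}(a).

Set $A''=\bigcup_j(A':_AB_+^j)$. We have $\widetilde{\n^n}=\bigcup_j(\n^{n+j}:B_+^j)$, and $A$ is torsion-free over $B$. So Lemma \ref{graded}(a) gives $\widetilde{\n^n}=A''_n\oplus A_{>n}$. Hence $\widetilde{\m^n}\ne Q\widetilde{\m^{n-1}}$ whenever the $B$-module $A''$ has a minimal generator of degree $n\ge1$. By \eqref{decomp}, $E^{\rm sat}(-2)$ is a direct summand of $A''$, where $E^{\rm sat}$ is the saturation of $E$.

The monomial $\xi=(X_1\cdots X_d)^a$ lies in $E^{\rm sat}$, since $X_i\xi\in E$ for all $i$. On the other hand $X_i^N\xi/X_{i+1}\notin E$ for all $i$ and $N$. So $\xi$ is a minimal generator of the monomial ideal $E^{\rm sat}$. Therefore
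$$\widetilde r_Q(\m)\ge ad+2>2a+3\ge r_Q(\m).$$
\end{example}

We end by returning to the case $e=h+3$. Suppose that $G_\q$ is free for all primes $\q\ne B_+$. By Lemma \ref{basic}(c) the same holds for $S$, so $K$ defines a vector bundle of rank two on $\PP^d$. Hartshorne \cite{H} has conjectured that such bundles split when $d\ge7$. By Theorem \ref{structure}(c) this would give a positive answer to the following.

\medskip
\noindent{\bf Question:} {\it Let $e=h+3$ and $d\ge7$, and suppose $G_\q$ is free for all primes $\q\ne B_+$. Is $\depth G\ge d-1$?}

\end{document}
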